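# Interpolation in ZFC and Monk's Questions

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§1 Introduction**

**§2 Existence of small interpolation maps**

[We work in a complete lattice with no monotone $\sigma$-sequence. In a long sequence, some term lies above a meet of earlier terms which was predicted in advance (2.4). This is where the revised GCH enters. We deduce that suitably closed sets are relatively complete up to $\beth_\omega(\sigma)$ generators (2.5, 2.6). The main theorem (2.7) gives interpolation maps with values of size $\le\beth_\omega(\sigma)$. Hence Boolean algebras have sparse dense sets (2.8).]

**§3 Subalgebras of a given algebraic density**

[If $\beth_\omega(\operatorname{cf}\lambda)\le\lambda\le\pi(B)$, then $B$ has a subalgebra of density $\lambda$ (3.2). If no fixed point of the aleph function intervenes, $2^{<\operatorname{cf}\lambda}<\lambda$ suffices (3.4). Below the continuum, cardinal arithmetic does not decide the question (3.5).]

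**§4 On $\pi$ and $\pi\chi$ of ultraproducts**

[Algebraic density commutes with every ultraproduct of algebras whose density is large relative to their cellularity (4.1). There is a parallel for $\pi\chi$ (4.1, 4.2).]

**§5 On spread and irredundance**

[We prove a $\Delta$-system theorem for all large regular cardinals (5.1). We conclude that, above $\beth_\omega(c(B))$, we have $s=\mathrm{hL}=\mathrm{hd}$ and $\operatorname{irr}(B)=|B|$ (5.2).]

## §1 Introduction

Monk [M1] asked whether every infinite cardinal $\lambda\le\pi(B)$ is the algebraic density of a subalgebra of $B$. Shelah [Sh479] forced counterexamples in which $\lambda$ is singular and $\lambda\le2^{<\operatorname{cf}\lambda}$. He also gave a positive answer when $\lambda$ is regular, when $\operatorname{cf}\lambda=\aleph_0$, and when $\theta^{<\operatorname{cf}\lambda}<\lambda$ for all $\theta<\lambda$. The last hypothesis can fail for large $\lambda$ if the singular cardinals hypothesis (SCH) fails.

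Behind this lies a general question: how much structure does a chain condition impose on a large Boolean algebra, with no assumption on cardinal arithmetic? We prove the following in ZFC (see 2.7).

**Main Theorem.** *Let $B$ be an infinite complete Boolean algebra and $\mu=\beth_\omega(c(B))$. There is $f:B\to[B]^{\le\mu}$ such that whenever $a\le b$, some $c\in f(a)\cap f(b)$ satisfies $a\le c\le b$.*

In the terminology of Fuchino, Koppelberg and Shelah [FKS], $B$ has the $\mu^+$-Freese–Nation property. The theorem and its proof give the following for arbitrary infinite Boolean algebras, where again $\mu=\beth_\omega(c(B))$.

- **(A)** $B$ has a dense subset such that no nonzero element lies below more than $\mu$ of its members (2.8).
- **(B)** Monk's question has a positive answer unless $\aleph_0<\operatorname{cf}\lambda<\lambda<\beth_\omega(\operatorname{cf}\lambda)$ (3.2).
- **(C)** If $\pi(B_i)\ge\beth_\omega(c(B_i))$ for all $i$, then $\pi(\prod B_i/D)=|\prod\pi(B_i)/D|$ for every ultrafilter $D$ (4.1).
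- **(D)** $\mathrm{hL}(B)+\mathrm{hd}(B)\le s(B)+\mu$ and $|B|\le\operatorname{irr}(B)+\mu$ (5.2).

Earlier results of this kind use extra axioms. From GCH and squares, Fuchino and Soukup [FS] obtained interpolation maps with countable values for all c.c.c. complete algebras. From the same axioms, Brian, Dow, Milovich and Yengulalp [BDMY] obtained (A) with $c(B)$ in place of $\mu$. Relative to large cardinals, neither conclusion follows from GCH alone ([FGSS], [BDS]). We know of no earlier ZFC bound depending only on $c(B)$. Koppelberg and Shelah [KpSh] studied the formula in (C) under SCH, and showed that it can fail.

Our main tool is Shelah's revised GCH [Sh460]. Soukup [So] and Kojman [Ko] used it in a similar spirit for almost disjoint families. The passage from a filtration to an interpolation map follows [FKS].

We do not determine the optimal bound, although no bound in terms of alephs is possible (3.5A). Nor do we settle Monk's problems [M2] asking for ZFC examples with $s<\mathrm{hL}$, $s<\mathrm{hd}$ or $\operatorname{irr}(B)<|B|$. Statement (D) restricts where such examples can occur.

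**1.1 Notation.** Boolean algebras are infinite. We write $B^+=B\setminus\{0\}$, and $\bar B$ is the completion of $B$. The cellularity is $c(B)$, and $\operatorname{sat}(B)$ is the least $\sigma$ for which $B$ has the $\sigma$-c.c. By the Erdős–Tarski theorem, $\operatorname{sat}(B)$ is regular and uncountable. Put
$$\mu(B)=\beth_\omega(c(B))=\beth_\omega(\operatorname{sat}(B)).$$

For $X,Y\subseteq B^+$, we call $X$ *dense in* $Y$ if each member of $Y$ lies above a member of $X$. The least size of such an $X$ is $\pi(Y,B)$. It is unchanged on passing to $\bar B$. Thus $\pi(B)=\pi(B^+,B)$, and $\pi\chi(B)$ is the supremum of $\pi(F,B)$ over the ultrafilters $F$ of $B$.

A set $Y\subseteq B^+$ is *$\kappa$-sparse* if each nonzero element lies below at most $\kappa$ members of $Y$. In that case $|Y|\le\pi(Y,B)\cdot\kappa$.

## §2 Existence of small interpolation maps

**2.1 Hypothesis.** Through 2.7, $\sigma$ is regular and uncountable, $\mu=\beth_\omega(\sigma)$, and $L$ is a complete lattice with no strictly increasing or strictly decreasing sequence of length $\sigma$.

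Let $\kappa_n=\beth_{n+1}(\sigma)^+$. These cardinals are regular, are cofinal in $\mu$, and satisfy $\kappa_n^{<\sigma}=\kappa_n$.

The hypothesis holds for $L=\bar B$ whenever $B$ has the $\sigma$-c.c. We quote the revised GCH.

**2.2 Theorem (Shelah [Sh460]).** *Let $\mu$ be an uncountable strong limit cardinal and $\theta\ge\mu$. For every sufficiently large regular $\kappa<\mu$ there is $\mathcal P\subseteq[\theta]^\kappa$ of size $\theta$ such that each member of $[\theta]^\kappa$ is covered by fewer than $\kappa$ members of $\mathcal P$.*

**2.3 Definition.** For each $X\subseteq L$, use 2.2 to fix $\kappa(X)\in\{\kappa_n:n<\omega\}$ and $\mathcal P_X\subseteq[X]^{\le\kappa(X)}$ such that:

- (a) $|\mathcal P_X|\le|X|+\mu$;
- (b) each subset of $X$ of size $\kappa(X)$ meets some member of $\mathcal P_X$ in $\kappa(X)$ points.

Let
$$X^*=X\cup\Big\{\bigwedge s,\ \bigvee s:\ s\subseteq P\text{ for some }P\in\mathcal P_X\Big\}.$$
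Since $2^{\kappa(X)}<\mu$, we have $|X^*|\le|X|+\mu$.

The hypothesis and this definition are self-dual. So Claims 2.4–2.6 also hold with the order reversed.

**2.4 Claim.** *Let $\kappa=\kappa_n$ and $\nu=(2^\kappa)^+$, and let $\langle a_\xi:\xi<\nu\rangle$ be distinct elements of $L$. There are $\varepsilon<\delta<\nu$ with the following property. Whenever $\{a_\xi:\xi<\varepsilon\}\subseteq X\subseteq L$ and $\kappa(X)=\kappa$, some $T'\subseteq\varepsilon$ satisfies*
$$\bigwedge_{\xi\in T'}a_\xi\in X^*\qquad\text{and}\qquad\bigwedge_{\xi\in T'}a_\xi\le a_\delta .$$

*Proof.* Write $a_s=\bigwedge_{\xi\in s}a_\xi$. For a large regular $\chi$, take $N\prec H(\chi)$ of size $2^\kappa$ which contains $L$ and the sequence, includes $2^\kappa$, and is closed under $\kappa$-sequences. Then $\delta=N\cap\nu$ is an ordinal of cofinality greater than $\kappa$.

We choose increasing $\xi_\alpha<\delta$, for $\alpha<\kappa$, so that
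$$s\in[\{\xi_\beta:\beta<\alpha\}]^{<\sigma}\ \text{ and }\ a_s\le a_{\xi_\alpha}\quad\Longrightarrow\quad a_s\le a_\delta.\tag{$*$}$$
At stage $\alpha$, let $S_\alpha$ be the set of $s\in[\{\xi_\beta:\beta<\alpha\}]^{<\sigma}$ with $a_s\not\le a_\delta$. It is a subset of $N$ of size at most $\kappa$, so it belongs to $N$. The ordinal $\delta$ witnesses that some $\xi<\nu$ above all earlier $\xi_\beta$ satisfies $a_s\not\le a_\xi$ for every $s\in S_\alpha$. By elementarity there is such a $\xi$ in $N$, and we take it as $\xi_\alpha$.

Put $T=\{\xi_\alpha:\alpha<\kappa\}$ and $\varepsilon=\sup T<\delta$. Let $X$ be as in the statement. By 2.3(b) there is $T'\subseteq T$ of order type $\sigma$ such that $\{a_\xi:\xi\in T'\}$ is included in one member of $\mathcal P_X$. So $a_{T'}\in X^*$.

The sequence $\langle a_{T'\cap\xi}:\xi\in T'\rangle$ is decreasing, and by 2.1 it is not strictly decreasing. Hence $a_{T'\cap\xi}\le a_\xi$ for some $\xi\in T'$. By $(*)$, $a_{T'}\le a_{T'\cap\xi}\le a_\delta$. $\square_{2.4}$

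For $X\subseteq L$ and $b\in L$, write $X^{\ge b}=\{a\in X:a\ge b\}$, and similarly $X^{\le b}$.

**2.5 Claim.** *For all $X\subseteq L$ and $b\in L$ there is $G\subseteq(X^*)^{\ge b}$ of size less than $\mu$ such that each member of $X^{\ge b}$ lies above a member of $G$.*

*Proof.* Let $\kappa=\kappa(X)$ and $\nu=(2^\kappa)^+$. We try to choose $a_\xi\in X^{\ge b}$, for $\xi<\nu$, lying above no member of
$$G_\xi=X^*\cap\Big\{\bigwedge_{\eta\in s}a_\eta:s\subseteq\xi\Big\}.$$
The $a_\xi$ are distinct, because $a_\eta\in G_\xi$ for $\eta<\xi$. So by 2.4 the construction stops at some $\xi<\nu$. All members of $G_\xi$ lie above $b$, and $|G_\xi|\le2^{2^\kappa}<\mu$. Take $G=G_\xi$. $\square_{2.5}$

**2.6 Claim.** *Let $\gamma$ be a limit ordinal and let $\langle X_\alpha:\alpha<\gamma\rangle$ be an increasing sequence of subsets of $L$ with $X_\alpha^*\subseteq X_{\alpha+1}$. Let $X=\bigcup_{\alpha<\gamma}X_\alpha$ and $b\in L$.*

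*1) Suppose $\kappa(X_\alpha)=\kappa$ for unboundedly many $\alpha<\gamma$, and $\operatorname{cf}\gamma>(2^\kappa)^+$. Then $X_\alpha^{\ge b}$ is coinitial in $X^{\ge b}$ for some $\alpha<\gamma$.*

*2) In any case, $X^{\ge b}$ has a coinitial subset of size at most $\mu$.*

*Proof.* 1) Suppose not, and let $\nu=(2^\kappa)^+$. For $\xi<\nu$ choose increasing $\alpha_\xi<\gamma$ with $\kappa(X_{\alpha_\xi})=\kappa$, together with $a_\xi\in X_{\alpha_{\xi+1}}^{\ge b}$ lying above no member of $X_{\alpha_\xi}^{\ge b}$. The $a_\xi$ are distinct.

Take $\varepsilon<\delta$ from 2.4 and apply its conclusion to $X_{\alpha_\varepsilon}$. We obtain
$$c\in X_{\alpha_\varepsilon}^*\subseteq X_{\alpha_\delta}\quad\text{with}\quad b\le c\le a_\delta,$$
contradicting the choice of $a_\delta$.

2) For each $\alpha$, let $G_\alpha\subseteq X^{\ge b}$ be given by 2.5 for $X_\alpha$. If $\operatorname{cf}\gamma\le\mu$, take the union of the $G_\alpha$ over a cofinal set of size $\operatorname{cf}\gamma$. If $\operatorname{cf}\gamma>\mu$, part (1) applies, because $\kappa(X_\alpha)$ has only countably many values. For the resulting $\alpha$, the set $G_\alpha$ is as required. $\square_{2.6}$

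**2.7 Main Theorem.** *There is $f:L\to[L]^{\le\mu}$ such that whenever $a\le b$, some $c\in f(a)\cap f(b)$ satisfies $a\le c\le b$.*

*Proof.* Call $f:X\to[L]^{\le\mu}$ an *interpolation map for* $X\subseteq L$ if the conclusion holds for all $a\le b$ in $X$. We show by induction on $|X|$ that every $X$ has one. If $|X|\le\mu$, let $f(a)=X$.

Let $X=\{x_\alpha:\alpha<\lambda\}$, where $\lambda=|X|>\mu$. Put $X_0=\emptyset$ and $X_{\alpha+1}=X_\alpha^*\cup\{x_\alpha\}$, taking unions at limits. Then $|X_\alpha|\le|\alpha|+\mu<\lambda$ for $\alpha<\lambda$. It suffices to find an interpolation map for $X_\lambda$.

For $b\in X_\lambda$, let $\gamma(b)$ be the unique $\gamma$, zero or limit, with $b\in X_{\gamma+\omega}\setminus X_\gamma$. For each such $\gamma$, the induction hypothesis gives an interpolation map $f_\gamma$ for $X_{\gamma+\omega}$.

By 2.6(2) and its dual, there is $G(b)\subseteq X_{\gamma(b)}$ of size at most $\mu$ which includes a coinitial subset of $X_{\gamma(b)}^{\ge b}$ and a cofinal subset of $X_{\gamma(b)}^{\le b}$. By recursion on $\gamma(b)$, define
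$$f(b)=f_{\gamma(b)}(b)\cup\bigcup_{d\in G(b)}f(d).$$
Then $|f(b)|\le\mu$.

We check interpolation for $a\le b$ by induction on $\max\{\gamma(a),\gamma(b)\}$.

*First Case:* $\gamma(a)=\gamma(b)$. Use $f_{\gamma(b)}$.

*Second Case:* $\gamma(a)<\gamma(b)$. Then $a\in X_{\gamma(b)}$, so $a\le d\le b$ for some $d\in G(b)$. Since $\gamma(d)<\gamma(b)$, some member of $f(a)\cap f(d)$ lies between $a$ and $d$. It belongs to $f(b)$.

*Third Case:* $\gamma(b)<\gamma(a)$. Argue symmetrically with $G(a)$. $\square_{2.7}$

**2.8 Conclusion.** *Let $B$ be a Boolean algebra, $\sigma=\operatorname{sat}(B)$, $\mu=\mu(B)$ and $Y\subseteq B^+$.*

*1) $Y$ has a $\mu$-sparse subset of size $\pi(Y,B)$.*

*2) If $\pi(Y,B)\ge\mu$, then $Y$ has a subset of size $\mu$ such that each nonzero element lies below fewer than $\sigma$ of its members.*

*3) $B$ has a $\mu$-sparse dense subset.*

*Proof.* Fix $f$ as in 2.7 for $L=\bar B$.

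1) Let $\lambda=\pi(Y,B)$. We may assume $\lambda>\mu$. For $\alpha<\lambda$, choose $y_\alpha\in Y$ lying above no nonzero member of $\bigcup_{\beta<\alpha}f(y_\beta)$. This is possible because that union has size less than $\lambda$. The $y_\alpha$ are distinct, since $y\in f(y)$.

Fix $b\neq0$. For each $\alpha$ with $b\le y_\alpha$, take $c_\alpha\in f(b)\cap f(y_\alpha)$ between $b$ and $y_\alpha$. The choice of the $y_\alpha$ makes the $c_\alpha$ distinct. So there are at most $|f(b)|\le\mu$ such $\alpha$.

2) For $\alpha<\mu$, choose $y_\alpha\in Y$ lying above no nonzero meet, in $\bar B$, of fewer than $\sigma$ earlier terms. There are fewer than $\mu$ such meets. If $b\ne0$ lay below $\sigma$ of the $y_\alpha$, their successive meets would form a strictly decreasing sequence of length $\sigma$.

3) Call $W\subseteq\bar B^+$ *closed* if $f(w)\setminus\{0\}\subseteq W$ for all $w\in W$. We show by induction on $|W|$ that every closed $W$ has a $\mu$-sparse coinitial subset. This is trivial if $|W|\le\mu$.

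Otherwise write $W$ as the union of a continuous increasing sequence of smaller closed sets $W_\alpha$, with $W_0=\emptyset$. Let $Z'_\alpha$ be $\mu$-sparse and coinitial in $W_{\alpha+1}$. Let $Z_\alpha$ consist of the members of $Z'_\alpha$ which lie above no member of $W_\alpha$, and put $Z=\bigcup_\alpha Z_\alpha$.

Given $w\in W$, take the least $\alpha$ such that $w$ lies above a member of $W_{\alpha+1}$. Then $w$ lies above some $z\in Z'_\alpha$, and $z\in Z_\alpha$ by minimality and continuity. So $Z$ is coinitial.

If $0<b\le z\in Z_\alpha$, an interpolant from $f(b)\cap f(z)$ belongs to $W_{\alpha+1}\setminus W_\alpha$. For fixed $b$ this leaves at most $\mu$ values of $\alpha$, and each contributes at most $\mu$ elements $z$. So $Z$ is $\mu$-sparse.

Apply this to $W=\bar B^+$, and replace each $z\in Z$ by a member of $B^+$ below it. $\square_{2.8}$

**2.8A Remark.** Applied to the regular open algebra, 2.8(3) shows that every infinite regular Hausdorff space $X$ has a $\pi$-base in which no nonempty open set is contained in more than $\beth_\omega(c(X))$ members. In particular, its Noetherian $\pi$-type is at most $\beth_\omega(c(X))^+$.

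## §3 Subalgebras of a given algebraic density

Say that $B$ *omits* $\lambda$ if $\aleph_0\le\lambda\le\pi(B)$ and no subalgebra $A$ of $B$ has $\pi(A)=\lambda$. Then $\lambda<\pi(B)$, and $\lambda$ is singular by [Sh479, 2.1]. Note that an algebra of density $\theta$ has a dense subalgebra whose size and density are both $\theta$.

The first step is essentially the reduction in [Sh479, 2.10].

**3.1 Claim.** *Suppose $B$ omits $\lambda$, and let $\sigma=\operatorname{cf}\lambda$.*

*1) There is an infinite $\theta<\lambda$ such that $\pi(Y,B)\le\theta$ for all $Y\subseteq B^+$ of size at most $\lambda$.*

*2) $\sigma>\aleph_0$, and for some $a\in B^+$ the algebra $B{\restriction}a$ has the $\sigma$-c.c. and density greater than $\lambda$.*

*Proof.* 1) Otherwise a union of $\sigma$ counterexamples gives $Y$ with $|Y|=\pi(Y,B)=\lambda$. The subalgebra generated by $Y$ then has density $\lambda$.

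2) There are no $\lambda$ disjoint nonzero elements, since they would generate a subalgebra of density $\lambda$.

Call $a\in B^+$ homogeneous if $\pi(B{\restriction}b)=\pi(B{\restriction}a)$ whenever $0<b\le a$. Such elements are dense. A maximal antichain of them has size less than $\lambda$, so one of its members $a$ has $\pi(B{\restriction}a)>\lambda$. In particular $B{\restriction}a$ is atomless.

Suppose $a_\zeta\le a$, for $\zeta<\sigma$, are disjoint and nonzero. Take regular cardinals $\theta_\zeta$ cofinal in $\lambda$, and subalgebras $A_\zeta$ of $B{\restriction}a_\zeta$ with $|A_\zeta|=\pi(A_\zeta)=\theta_\zeta$. The subalgebra $A$ of $B$ generated by their union has size $\lambda$ and satisfies $A{\restriction}a_\zeta=A_\zeta$. So $\pi(A)=\lambda$, a contradiction.

Thus $B{\restriction}a$ has the $\sigma$-c.c. As it is atomless, $\sigma>\aleph_0$. $\square_{3.1}$

**3.2 Theorem.** *If some Boolean algebra omits $\lambda$, then*
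$$\aleph_0<\operatorname{cf}\lambda<\lambda<\beth_\omega(\operatorname{cf}\lambda).$$

*Proof.* Take $\sigma$ and $a$ as in 3.1, and put $\mu=\beth_\omega(\sigma)$. We have $\lambda\ne\mu$, since $\operatorname{cf}\mu=\aleph_0$. If $\lambda>\mu$, then 2.8(1) gives a $\mu$-sparse $Y\subseteq(B{\restriction}a)^+$ of size $\lambda$. Hence $\pi(Y,B)=\lambda$, contradicting 3.1(1). $\square_{3.2}$

Away from fixed points of the aleph function, an elementary substitute for 2.2 gives a better bound.

**3.3 Claim.** *Let $\aleph_0\le\sigma\le\rho\le\theta$ be cardinals. Suppose no $\eta\in(\rho,\theta]$ of countable cofinality satisfies $\eta=\aleph_\eta$. Then there is $\mathcal P\subseteq[\theta]^{\le\rho}$ of size at most $\theta$ such that each $A\in[\theta]^\theta$ meets some member of $\mathcal P$ in at least $\sigma$ points.*

*Proof.* By induction on $\theta$.

*First Case:* $\theta=\rho$. Take $\mathcal P=\{\theta\}$.

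*Second Case:* $\theta>\rho$ and $\operatorname{cf}\theta>\aleph_0$. For each $A\in[\theta]^\theta$ there is $\delta\in[\rho,\theta)$ with $|A\cap\delta|=|\delta|$. To see this, start with $\delta_0=\rho$, choose increasing $\delta_n<\theta$ with $|A\cap\delta_{n+1}|\ge|\delta_n|$, and take the supremum. Now transfer the family for $|\delta|$ to each $\delta\in[\rho,\theta)$, and take the union.

*Third Case:* $\theta>\rho$ and $\operatorname{cf}\theta=\aleph_0$. Write $\theta=\aleph_\zeta$, so $\zeta<\theta$. Choose a regular $\kappa$ with $\rho+|\zeta|<\kappa<\theta$. No cardinal $\eta\in(\kappa,\theta]$ has cofinality $\kappa$. Hence each subset of such an $\eta$ of size $\kappa$ has a bounded subset of size $\kappa$.

By induction on $\eta\in[\kappa,\theta]$, there is therefore a family of at most $\eta$ members of $[\eta]^\kappa$ such that each member of $[\eta]^\kappa$ meets one of them in $\kappa$ points. Take this family for $\eta=\theta$, and transfer to each of its members the family given by the induction hypothesis for $\kappa$. $\square_{3.3}$

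**3.4 Theorem.** *Let $\rho=2^{<\operatorname{cf}\lambda}<\lambda$. If no $\eta\in(\rho,\lambda)$ of countable cofinality satisfies $\eta=\aleph_\eta$, then no Boolean algebra omits $\lambda$.*

*Proof.* Otherwise take $\sigma,\theta,a$ as in 3.1, and a regular $\nu$ with $\rho+\theta<\nu<\lambda$. Let $\mathcal P$ be given by 3.3 for $\nu$. Let $\mathcal S$ consist of the subsets of size less than $\sigma$ of members of $\mathcal P$. Since $\rho^{<\sigma}=\rho$, we have $|\mathcal S|\le\nu$.

For $j<\nu$, choose $x_j\in(B{\restriction}a)^+$ lying above no nonzero meet $\bigwedge_{i\in s}x_i$ with $s\in\mathcal S$ and $s\subseteq j$. Meets are taken in the completion of $B{\restriction}a$. The choice is possible because $\pi(B{\restriction}a)>\nu$.

By 3.1(1), some $b\ne0$ lies below $x_j$ for $\nu$ many $j$. A set of these $j$ of order type $\sigma$ is included in one member of $\mathcal P$. The successive meets along this set strictly decrease, contradicting the $\sigma$-c.c. $\square_{3.4}$

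Shelah's counterexamples lie in the range $\lambda\le2^{<\operatorname{cf}\lambda}$. This inequality does not by itself produce one.

**3.5 Theorem.** *After adding any number of Cohen reals to a model $V$ of GCH, no Boolean algebra omits any cardinal.*

*Proof.* Suppose that in the extension $B$ omits $\lambda$. Take $\theta$ from 3.1(1), and let $\nu=\theta^{++}<\lambda$. For $i<\nu$ choose:

- (a) $Z_i=\{z_{i,k}:k<\theta\}\subseteq B^+$ dense in $\{x_j:j<i\}$;
- (b) $x_i\in B^+$ lying above no member of $\bigcup_{j\le i}Z_j$.

Let $\{w_l:l<\theta\}\subseteq B^+$ be dense in $\{z_{j,k}-x_i:j\le i<\nu,\ k<\theta\}$. Put $r_i=(U_i,R_i)$, where
$$U_i=\{l:w_l\wedge x_i=0\},\qquad R_i=\{(k,l):w_l\le z_{i,k}\}.$$
Let $\varphi(r_i,r_j)$ say that for every $k<\theta$ there is $l\in U_i$ with $(k,l)\in R_j$. This holds when $j\le i$, by the choice of the $w_l$. It fails when $i<j$, since then some $z_{j,k}$ lies below $x_i$.

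We finish with Kunen's isomorphism-of-names argument [Ku]. Let $p$ force that $\varphi(\dot r_i,\dot r_j)$ holds exactly when $j\le i$. We may take each $\dot r_i$ to be a pair of nice names supported on a set $S_i\supseteq\operatorname{dom}p$ of at most $\theta$ coordinates.

In $V$ we have $\nu=(2^\theta)^+$. So $\nu$ of the $S_i$ form a $\Delta$-system, and there are only $2^\theta$ isomorphism types of names over its root. Hence, for some $i<j$, a permutation of coordinates fixes $p$ and interchanges $\dot r_i$ and $\dot r_j$. This is impossible, because $p$ forces $\varphi(\dot r_j,\dot r_i)$ and $\neg\varphi(\dot r_i,\dot r_j)$. $\square_{3.5}$

**3.5A Remark.** Assume GCH and let $\chi$ be regular and uncountable. The finite-condition case of [Sh479, 2.9] adds a c.c.c. algebra of density $\chi$ which omits every singular $\lambda<\chi$ of uncountable cofinality.

1) That extension has the same cardinals, cofinalities and continuum function as the extension by $\chi$ Cohen reals. By 3.5, these data do not decide Monk's question.

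2) If $\kappa^{+\omega_1}<\chi$, that algebra has no $\kappa$-sparse subset of size $\kappa^{+\omega_1}$, by 3.1(1). So the bound in 2.7 and 2.8 must involve the exponential function.

## §4 On $\pi$ and $\pi\chi$ of ultraproducts

Both $\pi$ and $\pi\chi$ can consistently be smaller in an ultraproduct than the ultraproduct of their values ([KpSh], [Sh479, 3.1]). Sparse sets limit this.

**4.1 Theorem.** *Let $D$ be an ultrafilter on $I$, and let $B=\prod_{i\in I}B_i/D$.*

*1) If $\pi(B_i)\ge\mu(B_i)$ for all $i$, then*
$$\pi(B)=\Big|\prod_{i\in I}\pi(B_i)/D\Big|.$$

*2) Suppose all $B_i$ have the $\sigma$-c.c., $\mu=\beth_\omega(\sigma)$ and $|I|<\mu$. Let $Y_i\subseteq B_i^+$ satisfy $\pi(Y_i,B_i)\ge\mu$. Then*
$$\pi\Big(\prod_{i\in I}Y_i/D,\ B\Big)=\Big|\prod_{i\in I}\pi(Y_i,B_i)/D\Big|.$$

*Proof.* In both parts, $\le$ follows by taking the ultraproduct of dense sets. For $\ge$ we use the following consequence of Łoś's theorem.

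$(*)$ If $Z_i\subseteq B_i^+$ and $b=\langle b_i\rangle/D$ with all $b_i\neq0$, then the members of $\prod Z_i/D$ above $b$ are those represented by sequences lying in $\{z\in Z_i:b_i\le z\}$ for $D$-most $i$.

1) Let $\mu_i=\mu(B_i)$. First take $Z_i$ of size $\mu_i$ from 2.8(2). By $(*)$, each $b\ne0$ lies below at most $|\prod\tau_i/D|$ members of $\prod Z_i/D$, for some cardinals $0<\tau_i<\operatorname{sat}(B_i)$. As $B_i$ has $\tau_i$ disjoint nonzero elements, this number is at most $c(B)\le\pi(B)$. Hence $|\prod\mu_i/D|\le\pi(B)$.

Next take $\mu_i$-sparse $Z_i$ of size $\pi(B_i)$ from 2.8(1). By $(*)$,
$$\Big|\prod\pi(B_i)/D\Big|\le\pi(B)\cdot\Big|\prod\mu_i/D\Big|=\pi(B).$$

2) Let $\theta$ be the left side. The construction in 2.8(2), continued for $\mu$ steps, gives $\sigma$-sparse sets $Z_i\subseteq Y_i$ of size $\mu$. So $|\mu^I/D|\le\theta\cdot\sigma^{|I|}$. Since $\sigma^{|I|}<\mu$, we get $|\mu^I/D|\le\theta$.

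Now 2.8(1) and $(*)$ give $|\prod\pi(Y_i,B_i)/D|\le\theta\cdot|\mu^I/D|=\theta$. $\square_{4.1}$

**4.2 Conclusion.** *Let $D$ be a nonprincipal ultrafilter on $\omega$. If each $B_n$ has the c.c.c. and $\pi\chi(B_n)>\beth_\omega$, then*
$$\pi\chi\Big(\prod_nB_n/D\Big)=\Big|\prod_n\pi\chi(B_n)/D\Big|.$$

*Proof.* We use two classical facts. One is Šapirovskiĭ's inequality $|A|\le\pi\chi(A)^{c(A)}$ (see [J]). The other is that the size $\tau$ of an ultraproduct of infinite sets modulo $D$ satisfies $\tau^{\aleph_0}=\tau$ (see [CK, §4.3]).

Let $B$ be the ultraproduct, and let $\lambda$ be least with $\{n:\pi\chi(B_n)\le\lambda\}\in D$. The right side equals $\lambda^{\aleph_0}$, and $\pi\chi(B)\le|B|\le\lambda^{\aleph_0}$.

For the lower bound, apply 4.1(2) to ultrafilters $F_n$ of $B_n$ with $\pi(F_n,B_n)\ge\beth_\omega$. If $\beth_\omega\le\theta<\lambda$, we can arrange $\pi(F_n,B_n)>\theta$ for $D$-most $n$. This gives $\pi\chi(B)\ge(\theta^+)^{\aleph_0}$, which suffices when $\operatorname{cf}\lambda>\aleph_0$.

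Otherwise let $\langle\theta_k:k<\omega\rangle$ increase to $\lambda$, with $\theta_0=\beth_\omega$. Let $k(n)$ be the largest $k\le n$ with $\theta_k<\pi\chi(B_n)$, and choose $F_n$ with $\pi(F_n,B_n)>\theta_{k(n)}$. The ultraproduct of these cardinals has size at least $\lambda$, hence at least $\lambda^{\aleph_0}$. $\square_{4.2}$

## §5 On spread and irredundance

Shelah [Sh92] proved that in a $\sigma$-c.c. algebra, any $\lambda$ elements include $\lambda$ independent ones, provided $\lambda$ is regular and $\theta^{<\sigma}<\lambda$ for all $\theta<\lambda$. We obtain independence over a small subalgebra for every large regular $\lambda$.

In this section $X^*$ is computed in $L=\bar B$, with $\sigma=\operatorname{sat}(B)$. An element is *consistent with* a filter $u$ if it has nonzero meet with every member of $u$.

**5.1 Theorem.** *Let $\lambda>\mu(B)$ be regular. Let $\langle C_\alpha:\alpha<\lambda\rangle$ be a continuous increasing sequence of subalgebras of $\bar B$, each of size less than $\lambda$, with $C_\alpha^*\subseteq C_{\alpha+1}$. Let $x_\alpha\in C_{\alpha+1}$.*

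*For every sufficiently large $\gamma<\lambda$ there is a stationary $S\subseteq\lambda\setminus\gamma$ such that:*

$(\otimes)$ *if $u$ is an ultrafilter of $C_\gamma$, and $y_\alpha\in\{x_\alpha,-x_\alpha\}$ is consistent with $u$ for each $\alpha\in S$, then $u\cup\{y_\alpha:\alpha\in S\}$ has the finite intersection property.*

*Proof.* Fix $\kappa$ such that $E=\{\alpha:\kappa(C_\alpha)=\kappa\}$ is unbounded. The limit points of $E$ of cofinality $(2^\kappa)^{++}$ form a stationary set. At each such $\alpha$, apply 2.6(1) to $x_\alpha$ and to $-x_\alpha$.

By Fodor's lemma there are $\gamma<\lambda$ and a stationary $S\subseteq\lambda\setminus\gamma$ such that $C_\gamma^{\ge y}$ is coinitial in $C_\alpha^{\ge y}$ whenever $\alpha\in S$ and $y\in\{x_\alpha,-x_\alpha\}$. This remains true if we increase $\gamma$ and remove an initial segment of $S$.

We show by induction on $k$ that
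$$e\wedge y_{\alpha_1}\wedge\dots\wedge y_{\alpha_k}\ne0$$
for all $e\in u$ and all $\alpha_1<\dots<\alpha_k$ in $S$. Put $d=e\wedge y_{\alpha_1}\wedge\dots\wedge y_{\alpha_{k-1}}$, so that $d\in C_{\alpha_k}$.

If $d\wedge y_{\alpha_k}=0$, some $c\in C_\gamma$ satisfies $y_{\alpha_k}\le c\le-d$. Consistency gives $c\in u$. But $c\wedge d=0$, contradicting the induction hypothesis for $e\wedge c$. $\square_{5.1}$

We recall the algebraic descriptions of four invariants (see [M2]).

- $s(B)$ is the supremum of the sizes of sets in which no member belongs to the ideal generated by the others.
- $\mathrm{hL}(B)$ is the supremum of the cardinals $\lambda$ admitting a sequence $\langle x_\alpha:\alpha<\lambda\rangle$ in which no term belongs to the ideal generated by the earlier terms.
- $\mathrm{hd}(B)$ is defined likewise, with later terms in place of earlier ones.
- $\operatorname{irr}(B)$ is the supremum of the sizes of sets in which no member belongs to the subalgebra generated by the others.

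**5.2 Conclusion.** *For every Boolean algebra $B$,*
$$\mathrm{hL}(B)+\mathrm{hd}(B)\le s(B)+\mu(B)\qquad\text{and}\qquad|B|\le\operatorname{irr}(B)+\mu(B).$$

*Proof.* Let $\lambda>\mu(B)$ be a successor cardinal. It suffices to treat the following three cases. In each, we construct $\langle C_\alpha:\alpha<\lambda\rangle$ recursively so as to satisfy the hypotheses of 5.1.

*First Case:* $\mathrm{hL}(B)\ge\lambda$, witnessed by $\langle x_\alpha:\alpha<\lambda\rangle$. We show $s(B)\ge\lambda$.

For $\gamma\le\lambda$, let $J_\gamma$ be the ideal of $\bar B$ generated by $\{x_\xi:\xi<\gamma\}$. For club many $\gamma$ we have $J_\lambda\cap C_\gamma\subseteq J_\gamma$. Take such a $\gamma$, large enough for 5.1, and the corresponding $S$.

For $\alpha\in S$, choose an ultrafilter $v$ of $\bar B$ containing $x_\alpha$ and disjoint from $J_\gamma$. Then $u=v\cap C_\gamma$ is disjoint from $J_\lambda$. So every $-x_\beta$ is consistent with $u$, as is $x_\alpha$. By $(\otimes)$, $x_\alpha$ is not in the ideal generated by $\{x_\beta:\beta\in S\setminus\{\alpha\}\}$.

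*Second Case:* $\mathrm{hd}(B)\ge\lambda$, witnessed by $\langle x_\alpha:\alpha<\lambda\rangle$. We again show $s(B)\ge\lambda$.

Choose ultrafilters $v_\alpha$ of $\bar B$ containing $x_\alpha$ and all $-x_\beta$ with $\beta>\alpha$. For club many $\gamma$, each member of $C_\gamma$ which belongs to some $v_\alpha$ belongs to some $v_\xi$ with $\xi<\gamma$. Take such a $\gamma$, large enough for 5.1, and the corresponding $S$.

For $\alpha\in S$, let $u=v_\alpha\cap C_\gamma$. Then $x_\alpha$ is consistent with $u$, and so is $-x_\beta$ for every $\beta\ge\gamma$. Finish as in the first case.

*Third Case:* $|B|\ge\lambda$. We show $\operatorname{irr}(B)\ge\lambda$.

While constructing the chain, choose $x_\alpha\in B\setminus C_\alpha$. Take $\gamma$ and $S$ from 5.1, and fix $\alpha\in S$.

Since $x_\alpha\notin C_\gamma$, the elements of $C_\gamma$ lying below $x_\alpha$ or below $-x_\alpha$ generate a proper ideal of $C_\gamma$. So both $x_\alpha$ and $-x_\alpha$ are consistent with some ultrafilter $u$ of $C_\gamma$. For each $\beta\in S\setminus\{\alpha\}$, at least one of $x_\beta,-x_\beta$ is consistent with $u$; fix one.

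By $(\otimes)$, two ultrafilters of $\bar B$ agree on all these $x_\beta$ and disagree on $x_\alpha$. Hence $x_\alpha$ is not in the subalgebra they generate. $\square_{5.2}$
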